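\documentclass[a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{0pt}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slm}{\mathfrak{sl}_m}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Hr}{\overline{H}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\one}[1]{\boldsymbol{1}_{#1}}
\newcommand{\Ub}[1]{\dot{\mathbf{U}}_q(\gl_{#1})_{\beta}}
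\DeclareMathOperator{\End}{End}

\title[Doubled Schur algebras, one strand at a time]{Link polynomials from the doubled Schur algebra, one strand at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Queffelec and Sartori that the doubled Schur algebra computes the Homfly-Pt polynomial and the \(\slm\) invariants of a braid closure. It is a single induction on the number of strands, which also yields the reduced invariants and the Alexander polynomial.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are two ways to recognize a link polynomial. One can show that a candidate is an isotopy invariant and obeys the right skein relation, or one can show that the candidate and the polynomial are computed by the same recursion. For the Homfly-Pt polynomial \cite{Homfly,PT} of a braid closure, such a recursion goes back to Ocneanu and Jones \cite{Jones}: pass to the Hecke algebra, and close the strands one after the other.

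Building on the skew Howe duality of Cautis, Kamnitzer and Morrison \cite{CKM}, Queffelec and Sartori \cite{QS1} introduced the doubled Schur algebra \(\Ub{k+l}\), a quotient of an idempotented quantum group whose weights are shifted by a parameter \(\beta\). They wrote the closure \(\hat{\bb}\) of a braid \(\bb\) as an element \(P(\bb)\) of this algebra, and identified it with the Homfly-Pt polynomial in the first way. In this note we take the second way, which turns out to be much shorter.

We keep the normalization of \cite{QS1} and write \([x]=(q^x-q^{-x})/(q-q^{-1})\). The reduced Homfly-Pt polynomial \(\Hr\) is the invariant of nonempty oriented framed links, with values in \(\Z[q^{\pm1},q^{\pm\beta},(q-q^{-1})^{-1}]\), which equals \(1\) on the unknot and satisfies
\begin{equation}\label{eq:skein}
\begin{gathered}
\Hr(L_+)-\Hr(L_-)=(q^{-1}-q)\,\Hr(L_0),\\
\Hr(L\text{ with a positive curl})=q^{-\beta}\,\Hr(L)
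\end{gathered}
\end{equation}
for every skein triple \((L_+,L_-,L_0)\) and every link \(L\). The skein relation at the crossing of a curl shows that adding a split unknot multiplies \(\Hr\) by \([\beta]\). The unreduced polynomial is \(H=[\beta]\Hr\). For \(\beta=m\geq2\), \(H\) and \(\Hr\) are the unreduced and reduced \(\slm\) invariants \cite{Turaev,RT}. For \(\beta=0\), \(\Hr\) is the Alexander polynomial in Conway's normalization, with \(t^{1/2}=q^{-1}\).

Our first statement is the main result of \cite{QS1} (Theorem~3.8 there; our references follow the arXiv version of December 2014).

\begin{varthm}[Theorem~\ref{thm:main}]
For every braid \(\bb\), the element \(P(\bb)\) is \(H(\hat{\bb})\) times a nonzero identity morphism. Thus it gives the Homfly-Pt polynomial for generic \(\beta\), and the \(\slm\) invariant for \(\beta=m\geq2\).
\end{varthm}

Stopping the induction one step earlier gives \cite[Theorem~4.5 and Proposition~4.6]{QS1}.

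\begin{varthm}[Theorem~\ref{thm:open}]
If any one strand of \(\bb\) is left open, the resulting element of \(\Ub{k+(k-1)}\) is \(\Hr(\hat{\bb})\) times a nonzero identity morphism. For \(\beta=0\) this is the Alexander polynomial.
\end{varthm}

The proof in \cite{QS1} has two long steps. Invariance under conjugation is obtained by sliding rungs around arcs with arbitrary labels, using higher Serre relations and a \(q\)-binomial identity. A rewriting algorithm then reduces closed webs to concentric circles. The open case needs further arguments. Later work places the result in larger frameworks. The sequel \cite{QS2} identifies a limit of doubled Schur algebras with a ribbon category of webs. Garoufalidis, Lauda and L\^e \cite{GLL} evaluate closed ladders by reordering the generators, and rely on \cite{CKM} to identify the outcome with a link invariant. Both papers also treat colored links, which we do not. Naisse and Vaz \cite{NV} restate the theorem in terms of parabolic Verma modules, and take its proof from \cite{QS1}.

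Here we never slide anything around the closure. We observe that each of the nested cups, together with its cap, acts on the Hecke algebra as a partial trace (Proposition~\ref{prop:close}). This follows from the commutation relations between the generators alone: there are no divided powers, no web calculus and no Howe duality. The Serre relations are needed only to see that the algebra does not collapse, for which we use textbook facts on lowest weight modules.

The induction itself is that of Ocneanu and Jones \cite[\S\S4--5]{Jones}; see \cite{OP} for its formulation by partial traces, and the introduction of \cite{NV} for the remark that the doubled Schur algebra contains Ocneanu's trace. The case of the innermost cup is the curl computation of \cite[Lemma~3.4]{QS1}. What we add is that the same computation works for every cup, and that this already proves the theorems. We use the existence of \(\Hr\), which is presupposed by the statements. Remark~\ref{rem:markov} shows that no difficulty is concealed there, by deducing the Markov moves directly from our formulas.

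\section{The doubled Schur algebra}

Let \(\beta\) be an integer or a formal variable; the second case is called \emph{generic}. The ground field is \(\Bbbk=\C(q,q^\beta)\), and \(\N\) contains \(0\). Fix \(k\geq1\) and \(l\geq0\). A weight \(\lambda=(\lambda_1,\dots,\lambda_{k+l})\) is \emph{admissible} if it lies in \(\mathsf P=\N^k\times(\beta-\N)^l\). We write \(\varepsilon_i\) for the unit vectors and \(\alpha_i=\varepsilon_i-\varepsilon_{i+1}\).

\begin{definition}[{\cite[Definition~2.1]{QS1}}]
The doubled Schur algebra \(\Ub{k+l}\) is the \(\Bbbk\)-linear category with a zero object and objects \(\one{\lambda}\), \(\lambda\in\mathsf P\), generated by morphisms \(E_i\colon\one{\lambda}\to\one{\lambda+\alpha_i}\) and \(F_i\colon\one{\lambda}\to\one{\lambda-\alpha_i}\) for \(1\leq i<k+l\). Here \(\one{\lambda}\), which also denotes the identity morphism, is zero when \(\lambda\notin\mathsf P\). The relations are
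\begin{gather}
(E_iF_j-F_jE_i)\one{\lambda}=\delta_{ij}[\lambda_i-\lambda_{i+1}]\one{\lambda},\label{eq:EF}\\
E_iE_j=E_jE_i\quad\text{for }|i-j|>1,\label{eq:far}\\
E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2=0\quad\text{for }|i-j|=1,\label{eq:serre}
\end{gather}
together with \eqref{eq:far} and \eqref{eq:serre} for \(F\) in place of \(E\).
\end{definition}

\begin{example}
When one of the two products in \eqref{eq:EF} passes through an inadmissible weight, the other is a scalar:
\begin{align}
F_iE_i\one{\lambda}&=[\lambda_{i+1}-\lambda_i]\one{\lambda}
&&\text{if \(i\leq k\), \(\lambda_i=0\), or if \(i\geq k\), \(\lambda_{i+1}=\beta\);}\label{eq:bigon1}\\
E_iF_i\one{\lambda}&=[\lambda_i]\one{\lambda}
&&\text{if \(i<k\), \(\lambda_{i+1}=0\).}\label{eq:bigon2}
\end{align}
\end{example}

We will compute multiples of identity morphisms, and the next lemma ensures that their coefficients are well defined. It plays no other role. The argument is the standard one for integrability, and modules of this kind are the ones used in \cite{NV}.

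\begin{lemma}\label{lem:nonzero}
For every \(\mu\in\mathsf P\), the identity morphism \(\one{\mu}\) is nonzero.
\end{lemma}

\begin{proof}
A weight module for \(U=U_q(\gl_{k+l})\) over \(\Bbbk\) whose weights are all admissible is a representation of \(\Ub{k+l}\). So it suffices to find one in which \(\mu\) occurs.

Permute the first \(k\) and the last \(l\) entries of \(\mu\) to get \(\nu\) with \(n_i=\nu_{i+1}-\nu_i\in\N\) for all \(i\neq k\). By the triangular decomposition of \(U\) \cite[Chapter~4]{Jantzen}, there is a simple module \(M\) with a lowest weight vector \(v\) of weight \(\nu\). It is spanned by monomials in the \(E_j\) applied to \(v\).

Let \(i\neq k\). By \eqref{eq:EF}, every \(F_j\) kills \(E_i^{n_i+1}v\), so this vector is zero by simplicity. Relations \eqref{eq:far} and \eqref{eq:serre} give \(E_i^{r+1}E_j\in UE_i^r\) for all \(j\) and \(r\), so \(E_i\) is locally nilpotent on \(M\). So is \(F_i\), since the weights of \(M\) lie in \(\nu+\sum_j\N\alpha_j\). Hence every weight vector generates a finite-dimensional module for the \(i\)-th copy of \(U_q(\mathfrak{sl}_2)\). The weights of such a module are symmetric \cite[Chapter~2]{Jantzen}, so the set of weights of \(M\) is stable under exchanging the entries \(i\) and \(i+1\).

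This set is therefore stable under \(S_k\times S_l\), and contains \(\mu\). Each of its elements has first entry in \(\nu_1+\N\subset\N\) and, if \(l>0\), last entry in \(\nu_{k+l}-\N\subset\beta-\N\). By symmetry, all of them are admissible.
\end{proof}

\section{The Homfly-Pt polynomial from partial closures}

In this section \(l=k\). For \(0\leq j\leq k\) we set
\[
\omega_j=(\underbrace{1,\dots,1}_{j},\underbrace{0,\dots,0}_{k-j},
\underbrace{\beta,\dots,\beta}_{k-j},\underbrace{\beta-1,\dots,\beta-1}_{j}).
\]

\subsection{Braid closures as ladders}

We first write the construction of \cite[\S3.2]{QS1} in formulas. Let \(\sigma_i\) be the positive crossing of the strands \(i\) and \(i+1\). On a weight with \(\lambda_i=\lambda_{i+1}=1\), where \(i<k\), put \(B_i=E_iF_i=F_iE_i\). Crossings are interpreted by
\begin{equation}\label{eq:crossing}
\sigma_i\longmapsto q^{-1}-B_i,\qquad \sigma_i^{-1}\longmapsto q-B_i.
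\end{equation}
The cups \(C_j\) and the caps \(D_j\) are the words given by \(C_k=E_k\), \(D_k=F_k\) and
\[
C_j=E_{2k-j}E_j\,C_{j+1},\qquad D_j=D_{j+1}\,F_jF_{2k-j}\qquad(1\leq j<k).
\]
The word \(C_j\) changes weights by \(\varepsilon_j-\varepsilon_{2k+1-j}\). In particular it maps \(\omega_{j-1}\) to \(\omega_j\), and \(D_j\) maps \(\omega_j\) back. In a ladder diagram, \(E_i\) is a rung from the upright \(i+1\) to the upright \(i\). Then \(C_j\) creates an arc in the middle and moves its ends outwards, as shown here for \(k=3\):
\[
C_3C_2C_1\one{\omega_0}\;=\;
\begin{tikzpicture}[xscale=.85,yscale=.7,baseline=(current bounding box.center)]
\foreach \x in {1,...,6} \draw[dotted] (\x,0)--(\x,2.9);
\draw[thick,->] (6,2.9)--(6,1.2)--(5,1.2)--(5,.8)--(4,.8)--(4,.4)--(3,.4)--(3,.8)--(2,.8)--(2,1.2)--(1,1.2)--(1,2.9);
\draw[thick,->] (5,2.9)--(5,2)--(4,2)--(4,1.6)--(3,1.6)--(3,2)--(2,2)--(2,2.9);
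\draw[thick,->] (4,2.9)--(4,2.4)--(3,2.4)--(3,2.9);
\foreach \x in {1,2,3} {\node[below] at (\x,0) {\tiny\(0\)}; \node[above] at (\x,2.9) {\tiny\(1\)};}
\foreach \x in {4,5,6} {\node[below] at (\x,0) {\tiny\(\beta\)}; \node[above] at (\x,2.9) {\tiny\(\beta-1\)};}
\end{tikzpicture}
\]
The relative heights of distant rungs do not matter, by \eqref{eq:far}. The element attached in \cite{QS1} to a braid \(\bb\) on \(k\) strands is
\begin{equation}\label{eq:P}
P(\bb)=D_1D_2\cdots D_k\;\bb\;C_k\cdots C_2C_1\,\one{\omega_0}.
\end{equation}

Let \(\Hk_j\) be the Hecke algebra, that is, the group algebra over \(\Bbbk\) of the braid group on \(j\) strands modulo the relations \(\sigma_i-\sigma_i^{-1}=q^{-1}-q\). The following fact is well known, and we include its short verification.

\begin{lemma}\label{lem:hecke}
For \(1\leq j\leq k\), the rule \eqref{eq:crossing} defines an algebra map \(\Hk_j\to\End(\one{\omega_j})\).
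\end{lemma}

\begin{proof}
By \eqref{eq:bigon1} we have \(B_i^2=E_i(F_iE_i)F_i=[2]B_i\). Hence the two elements in \eqref{eq:crossing} are mutually inverse, and their difference is \(q^{-1}-q\). Distant \(B_i\) commute. After expansion, the braid relation becomes
\[
B_iB_{i+1}B_i-B_i=B_{i+1}B_iB_{i+1}-B_{i+1}.
\]
To check this, write \(1,2\) for \(i,i+1\) and start from the entries \((1,1,1)\). Then
\begin{align*}
B_1B_2B_1&=E_1E_2(F_1E_1)F_2F_1=E_1(E_2F_2)F_1=E_1F_2E_2F_1+B_1,\\
B_2B_1B_2&=F_2F_1(E_2F_2)E_1E_2=F_2(F_1E_1)E_2=F_2E_1F_1E_2+B_2.
\end{align*}
Here \eqref{eq:EF} is applied to the brackets, at \((0,1,2)\) and \((0,2,1)\) in the first line, and at \((2,1,0)\) and \((1,2,0)\) in the second. The two words of length four agree, because \(E_1F_2=F_2E_1\) and \(E_2F_1=F_1E_2\).
\end{proof}

We use the same letter for an element of \(\Hk_j\) and for its images in \(\Hk_{j+1}\) and in \(\End(\one{\omega_j})\).

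\subsection{Closing one strand}

The main point is that a cup and its cap remove the last strand, however far from the middle it is.

\begin{prop}\label{prop:close}
Let \(2\leq j\leq k\) and \(x,y\in\Hk_{j-1}\). In \(\End(\one{\omega_{j-1}})\) we have
\[
D_j\,x\,C_j=[\beta]\,x,\qquad D_j\,x\sigma_{j-1}y\,C_j=q^{-\beta}\,xy.
\]
\end{prop}

Both formulas come from the value of a loop.

\begin{lemma}\label{lem:loop}
Let \(1\leq j\leq k\). Let \(\lambda\in\mathsf P\) have \(\lambda_j=a\in\{0,1\}\), \(\lambda_i=0\) for \(j<i\leq k\), and \(\lambda_i=\beta\) for \(k<i\leq2k+1-j\). Then \(D_jC_j\one{\lambda}=[\beta-a]\one{\lambda}\).
\end{lemma}

\begin{proof}
We use descending induction on \(j\); the case \(j=k\) is \eqref{eq:bigon1}. Let \(j<k\). The target of \(C_{j+1}\one{\lambda}\) has entries \((a,1)\) in positions \(j,j+1\), and \((\beta-1,\beta)\) in positions \(2k-j,2k+1-j\). So in the middle of \(D_jC_j\one{\lambda}\) we have \(F_{2k-j}E_{2k-j}=1\) by \eqref{eq:bigon1}, and then \(F_jE_j=E_jF_j+[1-a]\) by \eqref{eq:EF}. Since \(E_j\) commutes with \(D_{j+1}\) and \(F_j\) commutes with \(C_{j+1}\), we get
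\[
D_jC_j\one{\lambda}=E_j\,D_{j+1}C_{j+1}\,F_j\one{\lambda}+[1-a]\,D_{j+1}C_{j+1}\one{\lambda}.
\]
If \(a=0\), then \(F_j\one{\lambda}=0\) and the second term is \([\beta]\one{\lambda}\) by induction. If \(a=1\), the second term vanishes. The first is \([\beta-1]E_jF_j\one{\lambda}\) by induction, which is \([\beta-1]\one{\lambda}\) by \eqref{eq:bigon2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
The elements \(x\) and \(y\) are written with generators of index at most \(j-2\), while \(C_j\) and \(D_j\) involve only indices at least \(j\). They can therefore be moved outside, and we may assume \(x=y=1\). The first formula is now Lemma~\ref{lem:loop} with \(a=0\). The same lemma with \(a=1\), followed by \eqref{eq:bigon2}, gives
\[
D_j\,E_{j-1}F_{j-1}\,C_j\one{\omega_{j-1}}
=E_{j-1}\,D_jC_j\,F_{j-1}\one{\omega_{j-1}}
=[\beta-1]\one{\omega_{j-1}}.
\]
Hence \(D_j\sigma_{j-1}C_j=q^{-1}[\beta]-[\beta-1]=q^{-\beta}\).
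\end{proof}

\subsection{The Homfly-Pt polynomial}

The two cases of Proposition~\ref{prop:close} are all that we need, by a classical lemma \cite[\S4]{Jones}.

\begin{lemma}\label{lem:span}
For \(j\geq2\), the algebra \(\Hk_j\) is spanned by the elements \(x\) and \(x\sigma_{j-1}y\) with \(x,y\in\Hk_{j-1}\).
\end{lemma}

\begin{proof}
Put \(\sigma=\sigma_{j-1}\). The span contains \(\sigma^{-1}\) and \(\sigma^2\), by the Hecke relation. It is a subalgebra, and thus everything, as soon as it contains \(\sigma x\sigma\) for all \(x\in\Hk_{j-1}\). By induction, we may assume either that \(x\) commutes with \(\sigma\), or that \(x=x_1\sigma_{j-2}x_2\) with \(x_1,x_2\in\Hk_{j-2}\). Then \(\sigma x\sigma\) is \(x\sigma^2\) or \(x_1\sigma_{j-2}\,\sigma\,\sigma_{j-2}x_2\), respectively.
\end{proof}

By the skein relation, \(\bb\mapsto\Hr(\hat{\bb})\) extends to a linear form \(\Hr_j\) on \(\Hk_j\). Closures carry the blackboard framing.

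\begin{prop}\label{prop:reduced}
For \(1\leq j\leq k\) and \(h\in\Hk_j\) we have
\[
D_2\cdots D_j\;h\;C_j\cdots C_2\,\one{\omega_1}=\Hr_j(h)\,\one{\omega_1}.
\]
\end{prop}

\begin{proof}
For \(j=1\) this is the normalization of \(\Hr\) on the unknot. Let \(j\geq2\), and let \(x,y\) be braids on \(j-1\) strands. Closed on \(j\) strands, \(x\) gives \(\hat x\) together with a split unknot, and \(x\sigma_{j-1}y\) gives \(\widehat{xy}\) with a positive curl. Thus
\[
\Hr_j(x)=[\beta]\,\Hr_{j-1}(x),\qquad
\Hr_j(x\sigma_{j-1}y)=q^{-\beta}\,\Hr_{j-1}(xy).
\]
By Proposition~\ref{prop:close}, the left-hand side of the claim obeys the same two rules. So by induction the claim holds for \(h=x\) and for \(h=x\sigma_{j-1}y\). These elements span \(\Hk_j\) by Lemma~\ref{lem:span}.
\end{proof}

\begin{theorem}\label{thm:main}
Let \(\beta\) be generic or any integer, and let \(\bb\) be a braid on \(k\) strands. Then
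\[
P(\bb)=H(\hat{\bb})\,\one{\omega_0},\qquad\text{with }\one{\omega_0}\neq0.
\]
In particular, \(P(\bb)\) is a framed invariant of \(\hat{\bb}\). It is the Homfly-Pt polynomial for generic \(\beta\), and the \(\slm\) invariant for \(\beta=m\geq2\).
\end{theorem}

\begin{proof}
Proposition~\ref{prop:reduced} with \(j=k\) gives \(P(\bb)=\Hr(\hat{\bb})\,D_1C_1\one{\omega_0}\). We have \(D_1C_1\one{\omega_0}=[\beta]\one{\omega_0}\) by Lemma~\ref{lem:loop}, and \(\one{\omega_0}\neq0\) by Lemma~\ref{lem:nonzero}.
\end{proof}

\begin{remark}\label{rem:markov}
Although the theorem does not require it, the Markov moves can be checked without knowing that \(\Hr\) exists, by the usual argument for partial traces \cite{Jones,OP}. By Proposition~\ref{prop:close} and Lemmas~\ref{lem:span} and~\ref{lem:nonzero}, the left-hand side of Proposition~\ref{prop:reduced} is \(\tau_j(h)\one{\omega_1}\) for a unique linear form \(\tau_j\). With \(\sigma=\sigma_{j-1}\) and \(x,y\in\Hk_{j-1}\), it satisfies
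\[
\tau_j(x)=[\beta]\tau_{j-1}(x),\qquad \tau_j(x\sigma^{\pm1}y)=q^{\mp\beta}\tau_{j-1}(xy).
\]
This covers stabilization. For conjugation, let \(j\geq3\), as \(\Hk_2\) is commutative, and assume that \(\tau_{j-1}\) is a trace. The two rules give \(\tau_j(uh)=\tau_j(hu)\) for \(u\in\Hk_{j-1}\), and for \(u=\sigma\) with \(h\in\Hk_{j-1}\). There remains \(u=\sigma\) with \(h=x\sigma^{-1}y\), where \(x\) and \(y\) are spanning elements as in Lemma~\ref{lem:span}. Put \(x'=[\beta]x\) if \(x\in\Hk_{j-2}\), and \(x'=q^{-\beta}x_1x_2\) if \(x=x_1\sigma_{j-2}x_2\), and define \(y'\) likewise. Since \(\sigma^{\pm1}\sigma_{j-2}\sigma^{\mp1}=\sigma_{j-2}^{\mp1}\sigma\sigma_{j-2}^{\pm1}\), we find
\[
\tau_j(\sigma x\sigma^{-1}y)=\tau_{j-1}(x'y)=\tau_{j-2}(x'y')=\tau_{j-1}(xy')=\tau_j(x\sigma^{-1}y\sigma).
\]
\end{remark}

\section{The Alexander polynomial and the reduced invariants}

At \(\beta=0\) the outermost loop contributes \([0]=0\), which is why one strand is left open in \cite[\S4]{QS1}. Proposition~\ref{prop:reduced} was proved before closing that loop, so little remains to be done.

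We now work in \(\Ub{k+(k-1)}\). For \(1\leq p\leq k\), let \(\eta_p=(0,\dots,0,\beta,\dots,\beta)+\varepsilon_p\). Suppose that all strands of \(\bb\) are closed on the right except the \(p\)-th. If \(p>1\), the open strand has to cross the first \(p-1\) closing arcs. As in \cite[Proposition~4.4]{QS1}, we draw this by conjugating \(\bb\) with a braid \(\gamma=\sigma_{p-1}^{\pm1}\cdots\sigma_1^{\pm1}\), which takes the first position to the \(p\)-th. The two free ends are moved between the uprights \(p\) and \(1\) by \(S=E_1\cdots E_{p-1}\) and \(S'=F_{p-1}\cdots F_1\). The partial closure is then
\[
\widetilde P_p(\bb)=S'\,D_2\cdots D_k\;\gamma^{-1}\bb\gamma\;C_k\cdots C_2\,S\,\one{\eta_p}.
\]

\begin{theorem}\label{thm:open}
Let \(\beta\) be generic or any integer. For every \(p\) and every choice of \(\gamma\),
\[
\widetilde P_p(\bb)=\Hr(\hat{\bb})\,\one{\eta_p},\qquad\text{with }\one{\eta_p}\neq0.
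\]
The coefficient is the Alexander polynomial of \(\hat{\bb}\) for \(\beta=0\), the reduced Homfly-Pt polynomial for generic \(\beta\), and the reduced \(\slm\) invariant for \(\beta=m\geq2\).
\end{theorem}

\begin{proof}
The proof of Proposition~\ref{prop:reduced} uses Lemma~\ref{lem:loop} only for \(j\geq2\), and never involves the last entry of a weight. It therefore holds in \(\Ub{k+(k-1)}\) once this entry is deleted, which turns \(\omega_1\) into \(\eta_1\). Since \(\gamma^{-1}\bb\gamma\) and \(\bb\) have the same closure, we obtain \(\widetilde P_p(\bb)=\Hr(\hat{\bb})\,S'S\one{\eta_p}\). Finally, \(S'S\one{\eta_p}=\one{\eta_p}\) by \eqref{eq:bigon1}, and this is nonzero by Lemma~\ref{lem:nonzero}.
\end{proof}

\end{document}
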